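# Presentations and finiteness properties of automorphism groups of graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genevois and Martin found generators for the group of conjugating automorphisms of a graph product. We find defining relations, for every finite graph and arbitrary vertex groups, and determine when this group is of type $F_n$. We then treat the full automorphism group. For a reduced decomposition whose vertex groups $G_v$ are of type $F_n$ and have finitely generated centres, $\mathrm{Aut}(G)$ is of type $F_n$ if and only if every $\mathrm{Out}(G_v)$ is.

## 1. Introduction

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $G$ be the graph product of non-trivial groups $(G_v)_{v\in V}$. An automorphism is *conjugating* if it sends each vertex group onto a conjugate of a vertex group. It is *local* if it permutes the vertex groups. These automorphisms form groups $\mathrm{ConjAut}(G)$ and $\mathrm{Loc}$.

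Let $B$ be a union of components of $\Gamma-\mathrm{st}\,v$ and let $a\in G_v$. The *partial conjugation* $x_{v,B}(a)$ acts by $g\mapsto a^{-1}ga$ on $G_y$ for $y\in B$, and fixes the other vertex groups. Let $\mathrm{PC}$ be the group generated by the partial conjugations.

### Previous results

*Generators.* The main theorem of Genevois and Martin [GM, Theorem A] says that $\mathrm{ConjAut}(G)$ is generated by $\mathrm{PC}$ and $\mathrm{Loc}$. Paolini and Rabideau [PR] prove a topological version for infinite graphs. Genevois [Ge] proved rigidity theorems for arbitrary automorphisms. The strongest generation theorem I know is due to Escalier and Horbez [EH, Theorem 1.5] (see the account in [PR, §1.2]): under maximality assumptions on the decomposition, $\mathrm{Aut}(G)$ is generated by local automorphisms, partial conjugations and transvections.

*Relations.* Presentations are known for free products [FR, Gi], right-angled Coxeter groups [Mü] and right-angled Artin groups [Da, To, KP]. They are also known under strong restrictions on $\Gamma$, as in [GM, Corollary C].

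*Higher finiteness.* Contractible complexes and finiteness theorems are known for free groups [CV] and free products [MM, GL]. For right-angled Artin groups, Day and Wade [DW] proved that $\mathrm{Out}(G)$ virtually has a finite classifying space, and Ardaiz Galé and Martínez Pérez [AP] constructed a McCullough–Miller complex.

### New results

The first theorem upgrades [GM, Theorem A] to a presentation, with no added hypothesis.

**Theorem 1.** *The group $\mathrm{PC}$ is presented by the generators $x_{v,B}(a)$, where $B$ is a single component of $\Gamma-\mathrm{st}\,v$ and $a\in G_v$, and the following relations.*

* **(R1)** $x_{v,B}(a)\,x_{v,B}(b)=x_{v,B}(ab)$.
* **(R2)** $[x_{u,A}(a),x_{v,B}(b)]=1$ *if $u=v$ and $A\ne B$, or if $u,v$ are adjacent, or if $(A\cup\{u\})\cap(B\cup\{v\})=\emptyset$.*
* **(R3)** $[x_{u,A\cup B}(a),x_{v,B}(b)]=1$ *if $v\in A$ and $u\notin B$.*

*Here $A$ and $B$ are components of $\Gamma-\mathrm{st}\,u$ and $\Gamma-\mathrm{st}\,v$ respectively. In (R3), either $B\subset A$ or $B$ is another component of $\Gamma-\mathrm{st}\,u$. Accordingly, $x_{u,A\cup B}(a)$ means $x_{u,A}(a)$ or $x_{u,A}(a)x_{u,B}(a)$.*

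*Moreover $\mathrm{ConjAut}(G)=\mathrm{PC}\rtimes\mathrm{Loc}$. A local automorphism $\ell$ inducing $s\in\mathrm{Aut}(\Gamma)$ conjugates $x_{v,B}(a)$ to $x_{s(v),s(B)}(\ell(a))$.*

Recall that type $F_1$ means finitely generated and type $F_2$ means finitely presented. Throughout, $1\le n\le\infty$.

**Theorem 2.** *Let $k_v$ be the number of components of $\Gamma-\mathrm{st}\,v$.*

1. *$\mathrm{PC}$ is of type $F_n$ if and only if $G_v$ is of type $F_n$ whenever $k_v>0$.*
2. *$\mathrm{ConjAut}(G)$ is of type $F_n$ if and only if $G_v^{k_v}\rtimes\mathrm{Aut}(G_v)$ (diagonal action) is of type $F_n$ for every $v$.*

Following [Ge], a group is *graphically irreducible* if it is not a graph product of non-trivial groups over a finite non-complete graph. Call the decomposition of $G$ *reduced* if all vertex groups are graphically irreducible and no two vertices have the same star. Given the first condition, the second can be arranged by merging vertices (Lemma 7.1).

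**Theorem 3.** *Suppose that the decomposition is reduced, and that each $G_v$ is of type $F_n$ and has finitely generated centre. The following are equivalent:*

1. *$\mathrm{Aut}(G)$ is of type $F_n$;*
2. *$\mathrm{Out}(G)$ is of type $F_n$;*
3. *$\mathrm{Out}(G_v)$ is of type $F_n$ for every $v$.*

**Corollary 4.** *Let $\Gamma$ be any finite graph. If all $G_v$ are virtually polycyclic, or all are torsion-free hyperbolic, then $\mathrm{Aut}(G)$ and $\mathrm{Out}(G)$ are of type $F_\infty$. In particular they are finitely presented.*

To my knowledge, Theorem 1 and the cases $n\geq2$ of Theorems 2 and 3 are new outside special families such as those above. The proofs do not use [EH].

The main tool is a contractible complex of McCullough–Miller type (Theorem 3.3). Building it up in order of increasing height is the strategy of [CV, MM]. We control the attaching sets with an analogue of Whitehead's cut-vertex lemma. The argument also applies to a large class of subgroups, which lets us prove Theorem 3 using restriction maps in the manner of [DW].

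## 2. Conventions and standard facts

Write $\mathrm{ad}(c)(g)=cgc^{-1}$. We identify subsets of $V$ with induced subgraphs. For $P\subset V$, let $G_P=\langle G_v:v\in P\rangle$, and let $r_P:G\to G_P$ be the retraction killing the other vertex groups. Conjugates of the $G_P$ are *parabolic*. An automorphism is *inner on* a subgroup if it agrees there with an inner automorphism.

We use the following facts from [Gr, AM].

* **(P1)** A word is a sequence of *syllables*, meaning non-trivial elements of vertex groups. A syllable in $G_z$ has *type* $z$. A word is *reduced* if any two syllables of the same type $z$ are separated by a syllable of type outside $\mathrm{st}\,z$. Each element has a reduced word, unique up to swapping consecutive syllables of adjacent types.
* **(P2)** The normaliser of $G_v$ is $G_{\mathrm{st}\,v}$. Hence its centraliser is $Z(G_v)\times G_{\mathrm{lk}\,v}$, and $Z(G)=\prod_{\mathrm{st}\,v=V}Z(G_v)$.
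* **(P3)** The intersection of two parabolic subgroups is parabolic. If $G_P\le wG_Qw^{-1}$ then $P\subset Q$, and if moreover $P=Q$ the two subgroups are equal.

We also use a consequence of work of Minasyan and Osin ([MO]; see [GM, Lemma 3.25]).

* **(P4)** A subgroup that is a non-trivial direct product is conjugate into some $G_J$, where $J$ is a join or a single vertex.

Type $F_n$ passes to extensions, retracts, subgroups and overgroups of finite index, and quotients by normal subgroups of type $F_n$. By *Brown's criterion* [Br], a group is of type $F_n$ if it acts cocompactly on a contractible complex with cell stabilisers of type $F_n$. Applied to the Davis complex, this shows that graph products of groups of type $F_n$ are of type $F_n$.

We say that **(H$_n$)** holds if every $G_v$ is of type $F_n$ with finitely generated centre. Then every $G_P$ and every $\mathrm{Inn}(G_P)$ is of type $F_n$.

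## 3. The complex

Let $C$ be the group of automorphisms sending each $G_v$ onto a conjugate of itself. It has finite index in $\mathrm{ConjAut}(G)$.

The conjugation formula in Theorem 1 is immediate. On the quotient $\prod G_v$ of $G$, the group $\mathrm{PC}$ acts trivially and $\mathrm{Loc}$ acts faithfully. So [GM, Theorem A] gives
$$\mathrm{ConjAut}(G)=\mathrm{PC}\rtimes\mathrm{Loc},\qquad C=\mathrm{PC}\rtimes\prod_v\mathrm{Aut}(G_v).$$

### Automorphisms based at a vertex

Introduce a symbol $0$, regarded as an extra isolated vertex, and put $U_v=(V-\mathrm{st}\,v)\cup\{0\}$. A *$v$-partition* is a partition of $U_v$ whose blocks are unions of components.

Let $f:U_v\to G_v$ be constant on components, and let $\lambda\in\mathrm{Aut}(G_v)$. If $f(0)=1$, define $[f,\lambda]\in C$ to be

* $\lambda$ on $G_v$,
* the identity on $G_{\mathrm{lk}\,v}$,
* $g\mapsto f(y)^{-1}gf(y)$ on $G_y$, for $y\notin\mathrm{st}\,v$.

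If $f(0)=c$ is arbitrary, put $[f,\lambda]=[fc^{-1},\mathrm{ad}(c)\lambda]$. We call the pair on the right *normalised*. For all pairs,
$$[f,\lambda][f',\lambda']=[f\cdot(\lambda\circ f'),\lambda\lambda'].$$
These automorphisms form a group $C_v\cong G_v^{k_v}\rtimes\mathrm{Aut}(G_v)$, and the $C_v$ generate $C$.

For $\alpha=[f,\lambda]$, let $\pi(\alpha)$ be the partition into level sets of $f$. For a $v$-partition $\pi$, let $C_v(\pi)$ be the subgroup where $f$ is constant on the blocks of $\pi$.

**Lemma 3.1.** *There is a retraction $\rho_v:C\to C_v$ that kills $C_u$ for all $u\ne v$.*

*Proof.* For $\varphi\in C$, write $\varphi(G_y)=w_y^{-1}G_yw_y$ and put $w_0=1$. For $y\in U_v$ set $f_\varphi(y)=r_v(w_y)$, which is well defined by (P2). Let $\lambda_\varphi=r_v\varphi|_{G_v}$.

Since $r_v\varphi=\lambda_\varphi r_v$, we have $\lambda_{\varphi\psi}=\lambda_\varphi\lambda_\psi$ and $f_{\varphi\psi}=f_\varphi\cdot(\lambda_\varphi\circ f_\psi)$. So $\varphi\mapsto(f_\varphi,\lambda_\varphi)$ is a homomorphism to $G_v^{U_v}\rtimes\mathrm{Aut}(G_v)$. It sends each element of $C_v$ to its normalised pair and kills the other $C_u$. These groups generate $C$, so the image is $C_v$. ∎

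### Compatibility

For a partition $\pi$, write $\pi[y]$ for the block containing $y$, and $\pi^y$ for the union of the other blocks.

Let $u,v$ be distinct and non-adjacent, let $\sigma$ be a $v$-partition, and put $S=\sigma^u$. The set $\mathrm{st}\,u-\mathrm{st}\,v$ is connected and contains $u$, and likewise with $u,v$ exchanged. Therefore:

> **(3.1)** $S\subset U_u$. Every neighbour of $S$ lies in $S\cup\mathrm{lk}\,v$. The set $\mathrm{st}\,v-\mathrm{st}\,u$ lies in the component of $v$ in $U_u$.

A $u$-partition $\pi$ and a $v$-partition $\sigma$ are *compatible* if $u\in\mathrm{st}\,v$, or if $u\notin\mathrm{st}\,v$ and $\pi^v\cap\sigma^u=\emptyset$. The last equation is equivalent to $\sigma^u\subset\pi[v]$.

Coarsening preserves compatibility. If two $u$-partitions are compatible with $\sigma$, so is their coarsest common refinement.

**Lemma 3.2.** *If $u\neq v$ and $\pi,\sigma$ are compatible, then $C_u(\pi)$ and $C_v(\sigma)$ commute.*

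*Proof.* Let $\alpha=[f,\lambda]\in C_u(\pi)$ be normalised, and let $\beta\in C_v(\sigma)$.

Suppose $u,v$ are adjacent. Then $\alpha$ fixes $G_v$ pointwise and $\beta$ fixes $G_u$ pointwise. On every other vertex group they are conjugations by elements of $G_u$ and $G_v$ respectively. So they commute.

Otherwise, we may assume by symmetry that $0\notin\sigma^u$. Put $Y=\sigma^u\cup\{v\}\subset\pi[v]$ and $c=f(v)$. Then $\beta$ preserves $G_Y$ and is the identity on $G_{V-Y}$. The automorphism $\mathrm{ad}(c)\alpha$ preserves $G_{V-Y}$ and is the identity on $G_Y$. So these two commute. Also $\beta$ commutes with $\mathrm{ad}(c)$, because $\beta(c)=c$. ∎

### Admissible families

Let $u,v$ be distinct and non-adjacent, $\alpha\in C_v$ and $g=[f,\lambda]\in C_u$. Put $S=\pi(\alpha)^u$ and define
$$g_\alpha=[f',\lambda],\qquad f'=f(v)\text{ on }S,\qquad f'=f\text{ on }U_u-S.$$
By (3.1), $f'$ is constant on components. The partition $\pi(g_\alpha)$ is obtained from $\pi(g)$ by moving $S$ into the block of $v$. It is therefore compatible with $\pi(\alpha)$.

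A family of subgroups $D_v\le C_v$ is *admissible* if $g_\alpha\in D_u$ whenever $u,v$ are distinct and non-adjacent, $g\in D_u$ and $\alpha\in D_v$. For example, $D_v=C_v$ is admissible. Put $D=\langle D_v:v\in V\rangle$ and $D_v(\pi)=D_v\cap C_v(\pi)$.

Let $\mathcal T$ be the finite set of tuples $\tau=(\tau_v)_{v\in V}$, where $\tau_v$ is a $v$-partition and the $\tau_v$ are pairwise compatible. Write $\tau\le\tau'$ if each $\tau'_v$ refines $\tau_v$. By Lemmas 3.1 and 3.2, the groups $D_v(\tau_v)$ generate their direct product
$$D_\tau=\prod_vD_v(\tau_v).$$
The tuple of one-block partitions is the least element of $\mathcal T$. Its group, denoted $D_0$, consists of local automorphisms.

Let $X$ be the order complex of the poset of pairs $(\tau,D_\tau\varphi)$ with $\varphi\in D$, ordered by $(\tau,D_\tau\varphi)\le(\tau',D_{\tau'}\varphi)$ for $\tau\le\tau'$. The group $D$ acts on the right, with strict fundamental domain $|\mathcal T|$. A simplex of this domain with least vertex $\tau$ has stabiliser $D_\tau$.

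**Theorem 3.3.** *For every admissible family, $X$ is contractible. Hence $D$ is of type $F_n$ if all the groups $D_v(\pi)$ are.*

## 4. Turns and cuts

Attach a marker of type $0$ to each end of a reduced word, and treat the markers as syllables. A *$v$-turn* is the subword from one syllable of type $x\in U_v$ to the next syllable of type $y\in U_v$. Its interior consists of syllables with types in $\mathrm{lk}\,v$ and at most one $v$-syllable $a$. We write the turn as $(x,a,y)$, with *label* $a=1$ if there is no $v$-syllable.

Swapping commuting syllables changes neither the labels nor the components of $U_v$ containing the ends.

**Lemma 4.1.** *Let $\alpha=[f,\lambda]\in C_v$. A reduced word for $\alpha(w)$ is obtained from one for $w$ by replacing the label of each $v$-turn $(x,a,y)$ with $f(x)\lambda(a)f(y)^{-1}$. Syllables not of type $v$ are unchanged.*

*Proof.* The new word represents $\alpha(w)$ by definition. Distinct $v$-syllables in it lie in different turns, so they are separated as (P1) requires.

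Consider two syllables of type $z\ne v$. If they were separated by a syllable of type outside $\mathrm{st}\,z\cup\{v\}$, they still are. Otherwise $z\in U_v$, some turn between them has non-trivial label, and all turns between them have their ends in the component of $z$. That label remains non-trivial. ∎

Fix $1\ne a_z\in G_z$ for each $z\in V$. The *turns of* $\varphi\in C$ are those of reduced words for the elements $\varphi(a_z)$. Let $N_v(\varphi)$ be the total number of $v$-syllables in these words, and let $N=\sum_vN_v$. By Lemma 4.1,
$$N_u(\alpha\varphi)=N_u(\varphi)\qquad\text{for }\alpha\in C_v,\ u\ne v.\tag{4.1}$$

Let $\alpha=[f,\lambda]\in C_v$ with $f$ non-constant. A $v$-turn $(x,a,y)$ is *crossing* if $f(x)\ne f(y)$. We call $\alpha$ a *cut* of $\varphi$ if every crossing turn of $\varphi$ has label $f(x)f(y)^{-1}$. Equivalently, every crossing turn of $\alpha^{-1}\varphi$ has trivial label.

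Crossing turns exist: some $z$ has $f(z)\ne f(0)$, and the word for $\varphi(a_z)$ contains a $z$-syllable. Applying $\alpha$ does not change whether a non-crossing turn has trivial label. Hence
$$N(\alpha^{-1}\varphi)<N(\varphi)\qquad\text{if $\alpha$ is a cut of $\varphi$.}\tag{4.2}$$

**Lemma 4.2.** *Let $\alpha\in C_v$ be a cut of $\varphi$, and let $g\in C_u$ with $u\ne v$.*

1. *If $\pi(g)$ and $\pi(\alpha)$ are compatible, then $\alpha$ is a cut of $g\varphi$.*
2. *Otherwise $gg_\alpha^{-1}$ is a cut of $g\varphi$. In particular $N(g_\alpha\varphi)<N(g\varphi)$.*

*Proof.* If $u\in\mathrm{lk}\,v$, changing $u$-syllables does not affect the ends or labels of $v$-turns, and we are done. So assume $u\notin\mathrm{st}\,v$. Put $S=\pi(\alpha)^u$ and $g=[f,\lambda]$.

Start at a syllable with type in $S$, and read in either available direction up to the next syllable with type outside $\mathrm{lk}\,v$. Call this subword an *arm*. Crossing turns of $\varphi$ have non-trivial labels, so each arm in the words of $\varphi$ ends at a syllable with type in $S\cup\{v\}$.

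By (3.1), both ends of such an arm have type in $U_u$, and the arm contains no $u$-syllable. It is thus a concatenation of $u$-turns with trivial labels and with ends in $S\cup(\mathrm{st}\,v-\mathrm{st}\,u)$. Every $u$-turn with an end in $S$ lies in an arm.

(1) By compatibility and (3.1), $f$ is constant on $S\cup(\mathrm{st}\,v-\mathrm{st}\,u)$. By Lemma 4.1, applying $g$ leaves every arm unchanged.

A $v$-turn with an end in $S$ therefore keeps its label. Its other end is unchanged if it lies in $S$, since the turn is then a union of arms. Otherwise the other end stays in $U_v-S$, which is a single block of $\pi(\alpha)$. Every crossing turn has an end in $S$, so $\alpha$ is still a cut.

(2) Write $g_\alpha=[f',\lambda]$. As in (1), $g_\alpha$ leaves every arm unchanged. So all $u$-turns of $g_\alpha\varphi$ with an end in $S$ have trivial label.

Now $gg_\alpha^{-1}=[ff'^{-1},\mathrm{id}]$. The function $ff'^{-1}$ equals $1$ outside $S$, and it is non-constant by incompatibility. Its crossing turns therefore have an end in $S$, and so have trivial label in $g_\alpha\varphi$. This says that $gg_\alpha^{-1}$ is a cut of $g\varphi$. ∎

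**Lemma 4.3.** *For an admissible family, every $\varphi\in D-D_0$ has a cut lying in some $D_v$.*

*Proof.* Put $E_0=D_0$. Obtain $E_{k+1}$ from $E_k$ by adding every $\varphi$ that has a cut $\alpha\in\bigcup_vD_v$ with $\alpha^{-1}\varphi\in E_k$. Let $E=\bigcup_kE_k$. We show by induction on $k$ that $g\varphi\in E$ for all $u$, all $g\in D_u$ and all $\varphi\in E_k$. This gives $E=D$, as required.

If $\varphi\in D_0$, its words consist of one syllable between the markers. Turns with non-trivial label therefore run from $0$ to $0$. So either $g\in D_0$, or $g$ is a cut of $g\varphi$.

Now let $\varphi=\alpha\psi$, where $\psi\in E_k$ and $\alpha\in D_v$ is a cut of $\varphi$.

* If $u=v$, then $g\varphi=(g\alpha)\psi\in E$ by induction.
* Suppose $u\ne v$ and $\pi(g),\pi(\alpha)$ are compatible. Then $\alpha$ is a cut of $g\varphi$, and $\alpha^{-1}g\varphi=g\psi\in E$ by Lemma 3.2 and induction. So $g\varphi\in E$.
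* Otherwise $g_\alpha\in D_u$, and $g_\alpha\varphi\in E$ by the previous case. Since $gg_\alpha^{-1}\in D_u$ is a cut of $g\varphi$, again $g\varphi\in E$. ∎

## 5. Contractibility, and Theorems 1 and 2

### Proof of Theorem 3.3

**Step 1: heights.** Order $V$, and well-order each coset space $\mathrm{Aut}(G_v)\backslash C_v$. Put $t_v(\varphi)=\mathrm{Aut}(G_v)\rho_v(\varphi)$ and
$$h(\varphi)=\big(N(\varphi),(t_v(\varphi))_{v\in V}\big).$$
Heights are well-ordered lexicographically, and $h(\varphi)$ depends only on $D_0\varphi$. Well-order $D_0\backslash D$ by height, breaking ties by any well-order.

Fix $\varphi\in D$. Call $g\in D_v$ *descending* if $h(g\varphi)<h(\varphi)$. We claim that $D_\tau\varphi$ contains a coset earlier than $D_0\varphi$ if and only if some $D_v(\tau_v)$ contains a descending element.

One direction is clear. For the other, let $g=\prod g_v\in D_\tau$ with $D_0g\varphi$ earlier than $D_0\varphi$. The $g_v$ commute, so (4.1) and Lemma 3.1 give
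$$N_v(g\varphi)=N_v(g_v\varphi),\qquad t_v(g\varphi)=t_v(g_v\varphi).$$
If some $N_v$ decreases, $g_v$ is descending. Otherwise all $N_v$ are unchanged. Since $g\notin D_0$, some $t_v$ changes. The first one to change must decrease, and that $g_v$ is descending.

**Step 2: attaching sets.** The complex $X$ is the union of the cones $X_\varphi\cong|\mathcal T|$ spanned by the vertices $(\tau,D_\tau\varphi)$, one for each coset $D_0\varphi$. By Lemma 4.3 and (4.2), the first coset is $D_0$.

It suffices to show that, for $\varphi\notin D_0$, the cone $X_\varphi$ meets the union of the earlier cones in a contractible subcomplex. Transfinite induction then shows that $X$ is contractible, using compactness of spheres at limit stages.

Let $\Sigma$ be the finite set of pairs $(u,\pi(g))$ with $g\in D_u$ descending. For $s=(u,\pi)\in\Sigma$, put
$$\mathcal T_s=\{\tau\in\mathcal T:\tau_u\text{ refines }\pi\}.$$
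A simplex of $X_\varphi$ with least vertex $\tau$ lies in $X_\psi$ exactly when $\psi\in D_\tau\varphi$. So by Step 1 the intersection in question is $\bigcup_{s\in\Sigma}|\mathcal T_s|$.

A collection of the sets $\mathcal T_s$ has non-empty intersection exactly when their partitions are pairwise compatible. The intersection then has a least element, given by common refinements, and so is contractible. By the nerve theorem, $\bigcup|\mathcal T_s|$ is homotopy equivalent to the flag complex on $\Sigma$ in which adjacency is compatibility.

**Step 3: the flag complex is contractible.** Choose a cut $\alpha\in D_v$ of $\varphi$, and put $\sigma=\pi(\alpha)=\pi(\alpha^{-1})$. By (4.2), $(v,\sigma)\in\Sigma$.

Call a vertex $(u,\pi)$ *bad* if $\pi$ is incompatible with $\sigma$. The vertices that are not bad span a cone with apex $(v,\sigma)$. We delete the bad vertices one at a time without changing the homotopy type.

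Among the remaining bad vertices choose $s=(u,\pi)$ with $|\pi^v|$ minimal. Write $\pi=\pi(g)$ with $g\in D_u$ descending, and let $\pi'=\pi(g_\alpha)$. Admissibility gives $g_\alpha\in D_u$, and Lemma 4.2 gives
$$N(g_\alpha\varphi)<N(g\varphi)\le N(\varphi).$$
So $s'=(u,\pi')$ lies in $\Sigma$. It is adjacent to $s$ and is not bad.

We claim that each remaining vertex $(x,\eta)$ compatible with $s$ is compatible with $s'$.

* If $x\in\mathrm{st}\,u$, this is automatic.
* If $x\in\pi[v]$, then $\eta^u\subset\pi[x]\subset\pi'[x]$.
* Let $x\in\pi^v$. Then $x\notin\mathrm{st}\,v$ by (3.1). Since $\eta^u\subset\pi[x]$, we have $v\notin\eta^u$. Thus
$$\eta^v=\eta^u\subset\pi[x]-\{x\}\subsetneq\pi^v.$$
By minimality $(x,\eta)$ is not bad, so $\eta^v\subset\sigma[x]$. Hence $\eta^u\cup\{x\}$ lies in one block of $\pi$ and in one block of $\sigma$. Since $\pi'$ arises from $\pi$ by moving a union of blocks of $\sigma$ into one block, $\eta^u\subset\pi'[x]$.

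So the link of $s$ is a cone with apex $s'$, and deleting $s$ preserves the homotopy type. This proves that $X$ is contractible. The last assertion of the theorem is Brown's criterion. ∎

### Proof of Theorem 1

The dichotomy stated for (R3) follows from (3.1) with $S=B$. Relation (R1) and the first case of (R2) clearly hold. The other relations follow from Lemma 3.2, applied to two-block partitions. Let $\widetilde{\mathrm{PC}}$ be the group with the stated presentation; it maps onto $\mathrm{PC}$.

Take $D_v=C_v$. Since $C=D_0\cdot\mathrm{PC}$, the subgroup $\mathrm{PC}$ also acts on $X$ with strict fundamental domain $|\mathcal T|$. The stabiliser $\mathrm{PC}_\tau$ is the direct product of the groups $x_{v,B}(G_v)$, over all $v$ and all blocks $B$ of $\tau_v$ with $0\notin B$. As $X$ is simply connected, $\mathrm{PC}$ is the colimit of the groups $\mathrm{PC}_\tau$ [BH, Corollary II.12.21].

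In $\widetilde{\mathrm{PC}}$, define $x_{v,B}(a)$ for a union of components $B$ as the product over those components. This is a homomorphism in $a$. We check that two distinct factors $x_{u,A}(G_u)$ and $x_{v,B}(G_v)$ of $\mathrm{PC}_\tau$ commute in $\widetilde{\mathrm{PC}}$.

If $u\in\mathrm{st}\,v$, use (R2). Otherwise we cannot have both $v\in A$ and $u\in B$, since then $0\in\tau_u^v\cap\tau_v^u$. Say $u\notin B$, so that $B\subset\tau_u[v]$.

* If $v\notin A$, then $A\cap B=\emptyset$ and (R2) applies.
* If $v\in A$, then $B\subset A$. Let $A_1$ be the component of $A$ containing $v$, and let $B_1$ be any component of $B$. Then $x_{v,B_1}(b)$ commutes with $x_{u,A_1\cup B_1}(a)$ by (R3), and with the remaining factors of $x_{u,A}(a)$ by (R2).

We obtain homomorphisms $\mathrm{PC}_\tau\to\widetilde{\mathrm{PC}}$ compatible with inclusions, and hence a homomorphism $\mathrm{PC}\to\widetilde{\mathrm{PC}}$. Each generator lies in some $\mathrm{PC}_\tau$, so this is inverse to the natural map. ∎

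### Proof of Theorem 2

By Lemma 3.1, $C_v$ is a retract of $C$ and $G_v^{k_v}$ is a retract of $\mathrm{PC}$. This gives necessity in both parts.

Conversely, $\mathrm{PC}_\tau$ is a finite product of groups $G_v$ with $k_v>0$. Each $C_v(\pi)$ has the form $G_v^j\rtimes\mathrm{Aut}(G_v)$ with $j\le k_v$, and so is isomorphic to a retract of $C_v$. Apply Brown's criterion to the actions of $\mathrm{PC}$ and $C$ on $X$. ∎

## 6. Automorphisms that are inner on prescribed subgroups

Let $\mathcal H$ be a family of subsets of $V$. Let $\mathrm{Mc}(\mathcal H)\le C$ consist of the automorphisms that are inner on every vertex group and on every $G_P$ with $P\in\mathcal H$. In this section we may assume that $\mathcal H$ contains all singletons. Put $D_v=\mathrm{Mc}(\mathcal H)\cap C_v$.

Consider the following condition on $[f,\lambda]\in C_v$. It is unaffected by normalising the pair.

> **$(*_P)$** There is $c\in G_v$ such that $f=c$ on $P-\mathrm{st}\,v$ and, if $v\in P$, also $\lambda=\mathrm{ad}(c^{-1})$.

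If $\varphi\in C$ equals $\mathrm{ad}(w^{-1})$ on $G_P$, then $\rho_v(\varphi)$ satisfies $(*_P)$ with $c=r_v(w)$. Conversely, a normalised pair satisfying $(*_P)$ acts as $\mathrm{ad}(c^{-1})$ on $G_P$. So $D_v$ is defined by the conditions $(*_P)$ for $P\in\mathcal H$, and $\rho_v(\mathrm{Mc}(\mathcal H))=D_v$.

**Lemma 6.1.** *The family $(D_v)$ is admissible and generates $\mathrm{Mc}(\mathcal H)$.*

*Proof.* **Admissibility.** Let $\alpha\in D_v$ and $g=[f,\lambda]\in D_u$, and let $S$ and $f'$ be as in the definition of $g_\alpha$. Let $P\in\mathcal H$. If $P\cap S=\emptyset$, then $g_\alpha$ inherits $(*_P)$ from $g$. Otherwise $(*_P)$ for $\alpha$ gives $P\subset S\cup\mathrm{st}\,v$. Then $u\notin P$ and $f'=f(v)$ on $P-\mathrm{st}\,u$, so $g_\alpha$ again satisfies $(*_P)$.

**Generation.** We adapt the argument of [GM, §3.2], in the Cayley graph of $G$ with respect to $\bigcup G_v$. There the hyperplane $wJ_v$ consists of the $G_v$-labelled edges in the coset $wG_{\mathrm{st}\,v}$, called its *carrier*. Deleting these edges leaves components called *sectors*. The group $wG_vw^{-1}$ permutes the sectors simply transitively [GM, Theorem 2.10, Proposition 2.21].

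For $\varphi\in C$ with $\varphi(G_y)=w_yG_yw_y^{-1}$, put $J_y^\varphi=w_yJ_y$ and $\|\varphi\|=\sum_yd(1,w_yG_{\mathrm{st}\,y})$. We use three facts [GM, Proposition 3.7, Claim 3.14, Lemma 2.23].

* (a) For adjacent $y,y'$, the carriers of $J_y^\varphi$ and $J^\varphi_{y'}$ meet.
* (b) If $\|\varphi\|>0$, there are $v$ and $y\notin\mathrm{st}\,v$ such that $J_v^\varphi$ separates $1$ from $J_y^\varphi$.
* (c) Whenever $J_v^\varphi$ separates $1$ from $J_y^\varphi$, the element of $\varphi(G_v)$ moving $J_y^\varphi$ into the sector of $1$ moves its carrier strictly closer to $1$.

Let $\varphi\in\mathrm{Mc}(\mathcal H)$, and induct on $\|\varphi\|$. If $\|\varphi\|=0$, then $\varphi$ is local and $\varphi=\prod_v\rho_v(\varphi)$, with $\rho_v(\varphi)\in D_v$.

Otherwise take $v$ as in (b). For $y\notin\mathrm{st}\,v$, the carrier of $J_y^\varphi$ has no $G_v$-labelled edge, so it lies in one sector of $J_v^\varphi$. Let $k(y)\in G_v$ be such that $\varphi(k(y))$ moves this sector to the sector of $1$. Put $k(0)=1$. By (a), $k$ is constant on components.

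For $P\in\mathcal H$ choose $w_P$ with $\varphi=\mathrm{ad}(w_P)$ on $G_P$. It lies in the carrier of $J_y^\varphi$ for each $y\in P$. So if $P\not\subset\mathrm{st}\,v$, then $k$ takes a single value $k_P$ on $P-\mathrm{st}\,v$.

Suppose that two such sets $P,Q$ both contain $v$. Then $\varphi(k_P)w_P=w_Pk_P$ lies in the sector of $1$, and so does $w_Qk_Q$. By (P2), $w_Q=w_Pzl$ with $z\in Z(G_v)$ and $l\in G_{\mathrm{lk}\,v}$. Thus $w_Pk_P$ and $w_Pzk_Q$ lie in the same sector of $J_v^\varphi=w_PJ_v$, which forces $k_P=zk_Q$.

Hence $\lambda=\mathrm{ad}(k_P)\in\mathrm{Aut}(G_v)$ is the same for all $P\in\mathcal H$ with $v\in P\not\subset\mathrm{st}\,v$. Put $\lambda=\mathrm{id}$ if there is no such $P$. Then $\alpha=[k^{-1},\lambda]$ satisfies every $(*_P)$, so $\alpha\in D_v$.

Finally, $J_y^{\varphi\alpha}=\varphi(k(y))J_y^\varphi$ for $y\notin\mathrm{st}\,v$, and the other hyperplanes are unchanged. So $\|\varphi\alpha\|<\|\varphi\|$ by (b) and (c). ∎

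For $Q\subset V$, the formula $p_Q(\varphi)=r_Q\varphi|_{G_Q}$ defines a homomorphism $C\to\mathrm{Aut}(G_Q)$, because $C$ preserves $\ker r_Q$.

**Proposition 6.2.** *Under (H$_n$), the group $p_Q(\mathrm{Mc}(\mathcal H))$ is of type $F_n$ for all $\mathcal H$ and $Q$. In particular, so is $\mathrm{Mc}(\mathcal H)$.*

*Proof.* The map $p_Q$ kills $C_v$ for $v\notin Q$. For $v\in Q$, it restricts the function $f$ in $[f,\lambda]$ to $U_v\cap(Q\cup\{0\})$. This commutes with the operation $(g,\alpha)\mapsto g_\alpha$. So by Lemma 6.1, the groups $p_Q(D_v)$ with $v\in Q$ form an admissible family for $G_Q$, and they generate $p_Q(\mathrm{Mc}(\mathcal H))$.

Call a subgroup of $C_v$ *standard* if, in terms of normalised pairs, it has the form
$$\{[f,\lambda]\in C_v(\kappa):\ \lambda\in\mathrm{Inn}(G_v),\ \ \lambda=\mathrm{ad}(f(y)^{-1})\text{ for all }y\in Y\},$$
where $\kappa$ is a $v$-partition and $Y$ is a possibly empty union of its blocks. By the conditions $(*_P)$, the group $D_v$ is standard. Two operations preserve standard subgroups.

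* Applying $p_Q$ restricts $\kappa$ and $Y$. This restriction is onto, since on blocks missing $Q\cup\{0\}$ we can take $f=c$, where $\lambda=\mathrm{ad}(c^{-1})$.
* Intersecting with $C_v(\pi)$ coarsens $\kappa$ and enlarges $Y$ to a union of the new blocks.

On a standard subgroup, the map $[f,\lambda]\mapsto\lambda$ has image $1$ or $\mathrm{Inn}(G_v)$, according to whether $0\in Y$. Its kernel has the form $G_v^a\times Z(G_v)^b$. So standard subgroups are of type $F_n$, and Theorem 3.3 applies. ∎

## 7. A subgroup of finite index in $\mathrm{Aut}(G)$

The rigidity statements in this section are close to those of [Ge, EH], and I claim no novelty for them. I include proofs of the exact forms needed.

Write $v\preceq w$ if $\mathrm{lk}\,v\subset\mathrm{st}\,w$ and, in addition, $w\in\mathrm{st}\,v$ or $G_v\cong\mathbb Z$. The first condition is the usual domination preorder. If $u\in\mathrm{lk}\,v$ and $v\preceq w$, then $w\in\mathrm{st}\,u$; so $\preceq$ is also a preorder. Put
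$$\Delta_v=\{w:v\preceq w\}=\begin{cases}\bigcap_{x\in\mathrm{lk}\,v}\mathrm{st}\,x&\text{if }G_v\cong\mathbb Z,\\[2pt] \bigcap_{x\in\mathrm{st}\,v}\mathrm{st}\,x&\text{otherwise.}\end{cases}$$
An *upper set* is a union of sets $\Delta_v$. Let $\mathrm{Aut}^0(G)$ be the group of automorphisms preserving the conjugacy class of every $G_{\Delta_v}$. It preserves the normal closure of $G_P$ for each upper set $P$.

We have $C\le\mathrm{Aut}^0(G)$. Indeed, $C_x$ preserves $G_{\Delta_v}$ if $x\in\Delta_v$. If $x\notin\Delta_v$, it is enough by $(*_{\Delta_v})$ to show that $\Delta_v-\mathrm{st}\,x$ lies in one component of $U_x$. This set is empty if $x\in\mathrm{lk}\,v$. Otherwise it contains $v$. If it also contains some $w\notin\mathrm{st}\,v$, then $G_v\cong\mathbb Z$. So $\mathrm{lk}\,v-\mathrm{st}\,x$ contains a vertex, and that vertex is adjacent to both $v$ and $w$.

Every graph has a *join decomposition* $K*\Lambda_1*\dots*\Lambda_r$, where $K$ is a possibly empty clique, and each $\Lambda_i$ has at least two vertices and is not a join.

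**Lemma 7.1.** *Suppose a group $H$ is a graph product over graphs with join decompositions $K*\Lambda_1*\dots*\Lambda_r$ and $K'*\Lambda'_1*\dots*\Lambda'_{r'}$. If the vertex groups of $K'$ are graphically irreducible, then for each $i$ there is $j$ with $H_{\Lambda_i}Z(H)=H_{\Lambda'_j}Z(H)$. Consequently:*

1. *A finite direct product of graphically irreducible groups is graphically irreducible.*
2. *If the vertex groups of $K$ are also graphically irreducible, then $H_K=H_{K'}$, and each $H_{K\cup\Lambda_i}$ equals some $H_{K'\cup\Lambda'_j}$.*

*Proof.* By (P2)–(P4), $W=H_{\Lambda_i}$ is centreless and directly indecomposable. So if pairwise commuting subgroups generate $W$, only one of them is non-trivial.

Write $H$ as the direct product of the vertex groups of $K'$ and the groups $H_{\Lambda'_j}$. Exactly one factor $E$ has non-trivial image under the projection $q:H\to W$. The other factors lie in $\ker q$ and so centralise $W$.

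Let $q':H\to E$ be the projection. For $w\in W$ it follows that $qq'(w)=w$ and $q'(w)\in wZ(H)$. Since $q'(W)$ is normal in $E$, we get $E=q'(W)\times\ker(q|_E)$ with $q'(W)\cong W$. So $E$ is not graphically irreducible, and must be some $H_{\Lambda_j'}$. It is then directly indecomposable, so $E=q'(W)$.

This proves the first assertion, and (1) is the case $r'=0$. For (2), apply the first assertion in both directions. Then note that $H_K$ is the centraliser of $\prod_iH_{\Lambda_i}$ and contains $Z(H)$. ∎

**Proposition 7.2.** *If all $G_v$ are graphically irreducible, $\mathrm{Aut}^0(G)$ has finite index in $\mathrm{Aut}(G)$.*

*Proof.* There are finitely many conjugacy classes of parabolic subgroups. So it suffices to show that $\varphi(G_{\Delta_v})$ is parabolic for every $\varphi\in\mathrm{Aut}(G)$ and every $v$.

Fix $\varphi$. Call $P$ *good* if it is an upper set and $\varphi(G_P)$ is parabolic. The set $V$ is good, and intersections of good sets are good by (P3).

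Let $P=K*\Lambda_1*\dots*\Lambda_r$ be good. No vertex of $P-\Lambda_j$ lies below a vertex $w\in\Lambda_j$, since $\Lambda_j\not\subset\mathrm{st}\,w$. So $K$ and the $K\cup\Lambda_i$ are upper sets. They are good by Lemma 7.1(2).

*Claim. Let $c$ be an edge or a vertex of $\Lambda=\Lambda_i$, other than an isolated vertex of $\Lambda$ with group $\mathbb Z$. Then $c$ lies in a good set strictly smaller than $P$.*

Factoring out $G_K$ and using Lemma 7.1(2), $\varphi$ induces an isomorphism $\psi:G_\Lambda\to G_{\Lambda'}$, where $\Lambda'$ has at least two vertices. It suffices to find an upper set $S$ of the graph $\Lambda$ with $c\subset S\subsetneq\Lambda$ and $\psi(G_S)$ parabolic. The set $K\cup S$ is then good.

By the Kurosh theorem, a non-trivial direct product lies in a conjugate of a factor in any free splitting. Chaining along edges shows that a graph product over a connected graph with at least two vertices is freely indecomposable. Graphically irreducible groups are freely indecomposable too.

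* If $\Lambda$ is disconnected, let $S$ be the component containing $c$. It is an upper set, and $G_S$ is freely indecomposable and not $\mathbb Z$. The Kurosh theorem, applied to $\psi$ and $\psi^{-1}$, shows that $\psi(G_S)$ is conjugate to the group of a component of $\Lambda'$.
* If $\Lambda$ is connected, so is $\Lambda'$. Let $S$ be a maximal join containing $c$. It is an upper set, since a vertex dominating a vertex of a join can be added to that join. By (P3) and (P4), the conjugates of the groups of maximal joins are exactly the subgroups maximal among non-trivial direct products. So $\psi(G_S)$ is parabolic.

This proves the claim.

Now let $x\in\mathrm{lk}\,v$, and take a minimal good set $P$ containing $v$ and $x$. By the claim they do not lie in the same $\Lambda_i$. Put $P_x=K$ if $v\in K$, and $P_x=K\cup\Lambda_i$ if $v\in\Lambda_i$. Then $P_x$ is good and $v\in P_x\subset\mathrm{st}\,x$.

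If $G_v\not\cong\mathbb Z$, take also a minimal good set containing $v$. By the claim $v$ lies in its clique factor. That factor is a good set $P_v\subset\mathrm{st}\,v$.

The intersection of all these sets is good and is contained in $\Delta_v$. It is an upper set containing $v$, so it equals $\Delta_v$. ∎

## 8. The full automorphism group

### Facts about free products

Let $H=F*H_1*\dots*H_p$, where $p\ge1$, the group $F$ is free of finite positive rank, and the $H_j$ are non-trivial and finitely generated. Let $\mathrm{Aut}_t(H)$ be the group of automorphisms that are inner on each $H_j$. Let $\mathrm{Out}_t(H)$ be its image in $\mathrm{Out}(H)$.

* **(FP1)** [FR, Gi] The group $\mathrm{Aut}_t(H)$ is generated by three kinds of automorphism: inner automorphisms; automorphisms fixing all $H_j$ pointwise; and automorphisms that conjugate one $H_j$ by a basis element of $F$ or an element of another $H_l$, and fix the remaining factors.
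* **(FP2)** [GL, §§4–5] The group $\mathrm{Out}_t(H)$ acts cocompactly on a contractible complex, the spine of relative outer space. Each cell stabiliser has a finite-index subgroup $\prod_j\big(H_j^{d_j}/Z(H_j)\big)$, with $d_j\geq1$ and the centres embedded diagonally.

Fact (FP1) is usually stated for freely indecomposable $H_j\not\cong\mathbb Z$. For the general case, extend the automorphism to $F*(H_1\times\mathbb Z^2)*\dots*(H_p\times\mathbb Z^2)$ using the same conjugators, apply the usual statement, and kill the groups $\mathbb Z^2$.

By (FP2), $\mathrm{Out}_t(H)$ is of type $F_n$ if the $H_j$ are of type $F_n$ with finitely generated centres. Also, $\mathrm{Out}(F)$ is of type $F_\infty$ [CV].

### The induction

Assume that the decomposition is reduced, that (H$_n$) holds, and that every $\mathrm{Out}(G_v)$ is of type $F_n$.

List the equivalence classes of $\preceq$ as $M_1,\dots,M_m$, so that each $T_i=M_1\cup\dots\cup M_i$ is an upper set. For a family $\mathcal H$ of subsets of $T_i$, define
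$$A_i(\mathcal H)=\{\varphi\in\mathrm{Aut}^0(G):\ \varphi\text{ is inner on each }G_x\ (x\in T_i)\text{ and each }G_P\ (P\in\mathcal H)\}.$$
Thus $A_0(\emptyset)=\mathrm{Aut}^0(G)$ and $A_m(\mathcal H)=\mathrm{Mc}(\mathcal H)$.

If a group of automorphisms preserves the conjugacy class of $G_Q$, it has a *restriction homomorphism* to $\mathrm{Out}(G_Q)$. This sends $\varphi$ to the class of $r_Q\varphi|_{G_Q}$. Its kernel consists of the elements that are inner on $G_Q$.

**Proposition 8.1.** *For every $i$ and every family $\mathcal H$ of subsets of $T_i$:*

1. *$A_i(\mathcal H)$ is generated by $\mathrm{Mc}(\mathcal H)$ and elements fixing $G_{T_i}$ pointwise;*
2. *$A_i(\mathcal H)$ is of type $F_n$.*

*Proof.* We use downward induction on $i$. The case $i=m$ follows from Proposition 6.2. Assume both statements for $i$, and let $\mathcal H$ be a family of subsets of $T=T_{i-1}$.

Put $M=M_i$. No two vertices have the same star, so the vertices of $M$ are pairwise non-adjacent and have a common link $L$. For $v\in M$, put
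$$\Delta=\Delta_v,\qquad K=\Delta\cap L,\qquad R=\Delta-(K\cup M).$$
Then $K\cup R\subset T$, and the star of every vertex of $\Delta$ contains $L$. Hence $K$ is a clique and
$$G_\Delta=G_K\times H,\qquad H=G_M*G_R.$$
Moreover $Z(G_K)\times H$ centralises $G_L$. If $R\ne\emptyset$ or $|M|\ge2$, the vertex groups of $M$ are infinite cyclic.

On $V-L$, consider the equivalence relation generated by adjacency and by belonging to a common member of $\mathcal H$. Each vertex of $M$ is a class by itself. Let $Y_1,\dots,Y_p$ be the classes that meet $R$, and put $R_j=R\cap Y_j$. Then
$$H=G_M*G_{R_1}*\dots*G_{R_p}.$$

Let $\varphi\in A_{i-1}(\mathcal H)$. After composing with an inner automorphism, $\varphi$ preserves $G_\Delta$. Applying $r_\Delta$ shows that it acts on each vertex group of $K\cup R$ as conjugation by an element of $G_\Delta$. So $\varphi(G_R)\le H$, and after a further inner automorphism $\varphi$ is the identity on $G_K$. Call such a $\varphi$ *adjusted*.

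**Step 1: an adjusted $\varphi$ sends each $G_{R_j}$ onto an $H$-conjugate of itself.**

We may assume $R\ne\emptyset$. Then $L$ is an upper set. Indeed, let $x\in L$ and $x\preceq w$, so that $M\cup R\subset\mathrm{st}\,w$. If $w\notin L$, then $w=v$ and $R\subset\mathrm{st}\,v$, which is false.

So $\varphi$ induces an automorphism $\bar\varphi$ of $G/\langle\langle G_L\rangle\rangle=G_{V-L}$. This group is the free product of the groups $G_Y$ over all classes $Y$.

For $y\in Y_j$, the group $\bar\varphi(G_y)$ is conjugate into $G_{Y_j}$. This is clear if $y\in T$. Otherwise $y$ lies neither in $R$ nor in any member of $\mathcal H$, so it has a neighbour $y'\in Y_j$. Then $\Delta_y\subset\mathrm{st}\,y'\subset Y_j\cup L$, and the assertion follows from $\varphi\in\mathrm{Aut}^0(G)$.

Free factors are malnormal, so $\bar\varphi(G_y)$ lies in a unique conjugate of $G_{Y_j}$. This conjugate is the same for adjacent vertices, because their groups commute. It is the same for two vertices of a set $P\in\mathcal H$, because $\varphi$ is inner on $G_P$. Hence $\bar\varphi(G_{Y_j})$ lies in one conjugate of $G_{Y_j}$.

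Retracting onto $H$ gives $\varphi(G_{R_j})\le w_jG_{R_j}w_j^{-1}$ with $w_j\in H$. The same holds for $\varphi^{-1}$, so equality follows from (P3).

**Step 2: lifting automorphisms of $G_\Delta$.**

Let $B\le\mathrm{Aut}(G_\Delta)$ consist of the automorphisms that are the identity on $G_K$ and inner on each $G_{R_j}$. They preserve the centraliser $Z(G_K)\times H$ of $G_K$. So
$$B=\mathrm{Hom}(G_M,Z(G_K))\rtimes\mathrm{Aut}_t(H),$$
where $\mathrm{Aut}_t(H)=\mathrm{Aut}(H)$ if $p=0$.

The image $\bar B$ of $B$ in $\mathrm{Out}(G_\Delta)$ maps onto $\mathrm{Out}_t(H)$, with finitely generated abelian kernel. If $p=0$, then $H$ is a vertex group or a free group. If $p\ge1$, (FP2) applies. In all cases $\bar B$ is of type $F_n$.

Put $\mathcal H_j=\mathcal H\cup\{R_1,\dots,R_j\}$. By (FP1) when $p\geq1$, and trivially when $p=0$, the group $B$ is generated by three kinds of automorphism. Each extends to an element of $A_{i-1}(\mathcal H_p)$.

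* *Conjugations by elements of $H$.* These extend to inner automorphisms.
* *Automorphisms fixing $G_{K\cup R}$ pointwise.* Extend by the identity on all vertex groups outside $M$. This respects the defining relations, because $Z(G_K)\times H$ centralises $G_L$. The inverse extends in the same way. The extension fixes $G_T$ pointwise. It lies in $\mathrm{Aut}^0(G)$, because each $\Delta_x$ either contains $\Delta$ or misses $M$.
* *Conjugations of one $G_{R_j}$ by an element of $G_x$, where $x\in(M\cup R)-R_j$.* Since $L\subset\mathrm{st}\,x$ and $x\notin Y_j$, the set $Y_j$ is a union of components of $\Gamma-\mathrm{st}\,x$. Extend by the partial conjugation of $Y_j$. Each member of $\mathcal H_p$ lies in $L\cup Y$ for a single class $Y$, and $G_x$ centralises $G_L$. So the extension lies in $\mathrm{Mc}(\mathcal H_p)$.

Thus each $\beta\in B$ extends to some $\tilde\beta\in A_{i-1}(\mathcal H_p)$ that is a product of elements of $\mathrm{Mc}(\mathcal H)$ and elements fixing $G_T$ pointwise.

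**Step 3: generation.**

Let $\varphi$ be adjusted, with $w_j$ as in Step 1. Define $\psi\in\mathrm{Aut}(G_\Delta)$ to be the identity on $G_{K\cup M}$ and $\mathrm{ad}(w_j^{-1})\varphi$ on $G_{R_j}$. Then $\beta=\psi^{-1}\varphi|_{G_\Delta}$ lies in $B$.

The automorphism $\varphi\tilde\beta^{-1}$ restricts to $\psi$ on $G_\Delta$. So it fixes $G_M$ pointwise and lies in $A_i(\mathcal H)$. The induction hypothesis now gives (1) for $i-1$, for every family of subsets of $T$.

**Step 4: finiteness.**

Consider the chain
$$A_{i-1}(\mathcal H_0)\ \ge\ A_{i-1}(\mathcal H_1)\ \ge\ \dots\ \ge\ A_{i-1}(\mathcal H_p)\ \ge\ A_i(\mathcal H\cup\{\Delta\}).$$
By Step 1, $A_{i-1}(\mathcal H_{j-1})$ has a restriction homomorphism to $\mathrm{Out}(G_{R_j})$, with kernel $A_{i-1}(\mathcal H_j)$. Apply Step 3 to the family $\mathcal H_{j-1}$. Since $R_j\subset T$, the image of this homomorphism is
$$p_{R_j}(\mathrm{Mc}(\mathcal H_{j-1}))/\mathrm{Inn}(G_{R_j}).$$
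This group is of type $F_n$ by Proposition 6.2.

The restriction $A_{i-1}(\mathcal H_p)\to\mathrm{Out}(G_\Delta)$ has image $\bar B$: adjusted elements restrict to elements of $B$, and all of $B$ lifts by Step 2. Its kernel is $A_i(\mathcal H\cup\{\Delta\})$, which is of type $F_n$ by induction.

Type $F_n$ passes to extensions, so (2) holds for $i-1$. ∎

### Proof of Theorem 3

Since $\mathrm{Inn}(G)$ is of type $F_n$, statements (1) and (2) are equivalent. Propositions 8.1 and 7.2 show that (3) implies (1).

Assume (1), so that $\mathrm{Aut}^0(G)$ is of type $F_n$. Let $v\in V$; we may assume $G_v\not\cong\mathbb Z$. Then $G_{\Delta_v}=G_K\times G_v$, where $K=\Delta_v-\{v\}$ is an upper set. Restricting to $G_{\Delta_v}$ and factoring out $G_K$ gives a homomorphism $\mathrm{Aut}^0(G)\to\mathrm{Out}(G_v)$. On the subgroup $\mathrm{Aut}(G_v)$ of local automorphisms it is the natural map.

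Form the fibre product
$$E=\mathrm{Aut}^0(G)\times_{\mathrm{Out}(G_v)}\mathrm{Aut}(G_v).$$
It maps onto $\mathrm{Aut}^0(G)$ with kernel $\mathrm{Inn}(G_v)$, so it is of type $F_n$. The projection $E\to\mathrm{Aut}(G_v)$ is split by the diagonal. Hence $\mathrm{Aut}(G_v)$ is of type $F_n$, and so is $\mathrm{Out}(G_v)$. ∎

### Proof of Corollary 4

*Virtually polycyclic vertex groups.* Among all decompositions of $G$ with virtually polycyclic vertex groups, minimise first the sum of their Hirsch lengths and then the number of vertices.

Two vertices with the same star could be merged, so there are none. Suppose a vertex group were a graph product over a non-complete graph. It would map onto the direct product of its own vertex groups with infinite kernel. Substituting that decomposition would lower the sum of Hirsch lengths. So the chosen decomposition is reduced.

Virtually polycyclic groups satisfy (H$_\infty$). Their outer automorphism groups are arithmetic [BG], and hence of type $F_\infty$ [BS]. Apply Theorem 3.

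*Torsion-free hyperbolic vertex groups.* Substituting Grushko decompositions, we may assume that each vertex group is $\mathbb Z$ or one-ended hyperbolic. These groups are freely indecomposable, torsion-free and contain no $\mathbb Z^2$, so they are graphically irreducible.

Merge vertices with the same star. By Lemma 7.1(1) the result is reduced. Its vertex groups have the form $\mathbb Z^k\times H_1\times\dots\times H_r$ with the $H_j$ one-ended torsion-free hyperbolic, so (H$_\infty$) holds.

The $H_j$ are centreless and directly indecomposable, so automorphisms permute them modulo the centre. The automorphism group of such a vertex group therefore has the finite-index subgroup
$$\mathrm{Hom}\Big(\prod_jH_j,\mathbb Z^k\Big)\rtimes\Big(\mathrm{GL}_k(\mathbb Z)\times\prod_j\mathrm{Aut}(H_j)\Big).$$
This is of type $F_\infty$, because each $\mathrm{Out}(H_j)$ virtually has a finite classifying space [GL, Theorem 6.1]. Apply Theorem 3. ∎
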